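# Gravitational Wave Detection with a Freely Spinning Photometric Survey

Claude

*Autonomous unpublished manuscript*

## Abstract

Photometric surveys can search for microhertz gravitational waves (GWs) in the apparent motions of stars. Their main limitation is that the pointing solution absorbs the mean deflection of the field, which costs the Roman Space Telescope two orders of magnitude in strain. We show that a single narrow field recovers most of this signal, with no external attitude reference, if the telescope spins freely and scans a great circle. The free motions of the spacecraft, together with slow errors in pointing, distortion and velocity aberration, lie below the second harmonic of the spin. We derive the GW signal in the remaining harmonics in closed form and bound the noise that contaminates them. For uniformly distributed stars, the response in squared signal-to-noise ratio is $[2|\cos\iota|/(1+|\cos\iota|)]^3$, where $\iota$ is the angle between the wave and the spin axis. Recovery is complete on the axis. On sky average it is $51/2-36\ln2\simeq55\%$ of the value for perfectly known attitude, more than any pair of narrow fields with fitted attitude can retain. At the field size and statistical precision of the Roman forecast, the strain threshold improves by a factor of 105 on sky average and 187 in that forecast's fiducial geometry. We derive the torque and structural stability needed to reach these gains, and show that the harmonics also localize the source.

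## I. Introduction

Supermassive black hole binaries pass through the microhertz band between the ranges of pulsar timing arrays and the Laser Interferometer Space Antenna. Astrometry can reach this band, because a GW displaces the apparent position of a distant star by an angle of the order of the strain [1, 2]. Searches with *Gaia* are developed in Refs. [3, 4].

Wang, Pardo, Chang and Doré [5] showed that relative astrometry from a photometric survey can serve the same purpose, and gave a forecast for Roman's Galactic bulge survey. They also identified the main obstacle. The guide stars are deflected with all the other stars, so only the variation of the deflection across the field of view (FoV) is observed. They set a hundredfold improvement as a goal, and left open how the mean deflection could be recovered.

The loss persists in later work [6, 7]. Zhang *et al.* [8] forecast a Roman threshold of $h_0\simeq10^{-11.4}$ and find that sources are poorly localized. Vaglio *et al.* [9] obtain the same suppression for close pairs of stars. A *Gaia*-like instrument with two fields retains the change in the angle between them, but this is degenerate with changes in the instrument's own basic angle [10].

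The closest proposal to ours is that of Mentasti and Contaldi [11]. They spin a single telescope rapidly to raise the Nyquist frequency, monitor two antipodal caps, and forecast the sensitivity to a stochastic background with uncorrelated white noise. They note that a tilt common to the two caps removes about half of the coherent signal, and point to an independent attitude reference as a remedy.

In this paper we show that the spin itself supplies the attitude reference, provided the whole scan circle is used. The practical ingredients are old. Transit instruments measure angles by timing the Earth's rotation, the *Hipparcos* attitude has been modeled dynamically [12], and *Planck* scanned rings at one revolution per minute to separate the sky from slow drifts [13]. On the full sky, GWs are also known to occupy multipoles $\ell\geq2$, while rotation and aberration occupy $\ell=1$ [2, 11].

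Our contribution is the exact GW response of a spinning field and a sensitivity bound that follows from the equations of motion of the spacecraft. The bound holds with slow pointing, distortion and velocity errors all unknown.

Section II derives these results. Section III applies them to a telescope with Roman's FoV and statistical precision. Section IV gives the instrumental requirements and compares other geometries. All results are analytic.

## II. Spinning Surveys as GW Probes

### A. GW Signature in Stereographic Coordinates

A plane GW propagating along $\mathbf p$ deflects a distant star in the direction $\mathbf n$ by [1, 2]

$$
dn^i=\frac{n^i+p^i}{2(1+\mathbf p\cdot\mathbf n)}h_{jk}n^jn^k-\frac12h_{ij}n^j , \tag{1}
$$

where $h_{ij}$ is evaluated at the observer. This deflection is defined in a parallel-transported frame, which is the frame in which a spinning body obeys Euler's equations.

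Let $H(t)=h_++ih_\times$, and let $(\vartheta,\psi)$ be polar coordinates about $\mathbf p$. The required contractions are

$$
\begin{aligned}
h_{nn}&=\sin^2\vartheta\,{\rm Re}(He^{-2i\psi}),\\
h_{n\hat\vartheta}&=\sin\vartheta\cos\vartheta\,{\rm Re}(He^{-2i\psi}),\\
h_{n\hat\psi}&=\sin\vartheta\,{\rm Im}(He^{-2i\psi}).
\end{aligned}
$$

Since $\mathbf p\cdot\hat{\boldsymbol\vartheta}=-\sin\vartheta$, Eq. (1) becomes

$$
\delta\vartheta+i\sin\vartheta\,\delta\psi=-\tfrac12H\sin\vartheta\,e^{-2i\psi}. \tag{2}
$$

The stereographic coordinate $\xi=\tan(\vartheta/2)e^{i\psi}$ satisfies $\delta\xi/\xi=\delta\vartheta/\sin\vartheta+i\,\delta\psi$. Therefore

$$
\delta\xi=-\tfrac12H\xi^* . \tag{3}
$$

This is only a rewriting of the known deflection (see also Ref. [14]), but it makes the calculations below elementary.

### B. Sensitivity of a Staring Survey

Suppose that $N_s$ stars are measured once every $\Delta t$, with error $\Delta\theta$ per coordinate. Statistical weight accumulates at the rate

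$$
w=\frac{N_s}{\Delta\theta^2\,\Delta t}.
$$

We define the response $\mathcal R$ of a survey through its matched-filter signal-to-noise ratio (SNR) $\rho$:

$$
\rho^2=\tfrac14\,wE\,\mathcal R,\qquad E=\int|H|^2dt . \tag{4}
$$

If the attitude is known exactly, Eq. (2) gives $\mathcal R=\sin^2\vartheta$, with sky average $2/3$.

After mean subtraction, the leading signal is the gradient of the deflection, which has been studied in Refs. [9, 15]. At a small complex angular offset $z$ from the field center, it has the form $Az+Bz^*$. The metric on the sphere is $\Lambda^2|d\xi|^2$ with $\Lambda=2/(1+|\xi|^2)$, so the covariant derivatives of Eq. (3) are

$$
A=(\partial_\xi+2\partial_\xi\ln\Lambda)\,\delta\xi=\frac{H\xi^{*2}}{1+|\xi|^2},
\qquad B=\partial_{\xi^*}\delta\xi=-\frac H2 .
$$

Over a uniformly filled square of side $l$, the mean of $z^2$ vanishes and the mean of $|z|^2$ is $l^2/6$. To leading order in $l$, the mean-subtracted response and its sky average are

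$$
\mathcal R_{\rm ms}=\frac{l^2}{6}\left[1+(1-\cos\vartheta)^2\right],
\qquad \overline{\mathcal R}_{\rm ms}=\frac{7l^2}{18}. \tag{5}
$$

This is the signal model of Ref. [5], and we use it as our baseline. It assumes that roll, plate scale and distortion are known. Fitting roll and scale removes $A$ and leaves $\mathcal R=l^2/6$. Allowing an arbitrary distortion at the GW frequency removes the signal entirely.

### C. GW Signature along a Scan Circle

Now let the telescope spin at angular frequency $\Omega$, and use polar coordinates $(\beta,\phi)$ about the spin axis. Each point of the focal plane traces a circle of constant $\beta$, and the field center has $\beta=\pi/2$. Write the deflection on such a circle as

$$
\delta\beta+i\sin\beta\,\delta\phi=H(t)\,U(\phi).
$$

Place $\mathbf p$ at polar angle $\iota$ and azimuth zero, and define

$$
s=\tan\frac\iota2,\qquad r=\tan\frac\beta2,\qquad \kappa=rs,\qquad y=e^{-i\phi}.
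$$

The stereographic coordinate about the spin axis is $\zeta=r/y$. The rotation that takes $\mathbf p$ to the pole is $\xi=(\zeta-s)/(1+s\zeta)$, with derivative $(1+s^2)/(1+s\zeta)^2$. Combining Eq. (3) with $HU=\sin\beta\,\delta\zeta/\zeta$ gives

$$
U=-\frac{\sin\beta}{2}\,\frac{N(y)}{y(1+\kappa y)},
\qquad N(y)=\frac{(y+\kappa)^2(ry-s)}{r(1+s^2)} . \tag{6}
$$

Substitution shows that $N(-1/\kappa)=-(1-\kappa^2)^2/\kappa^3$. The polynomial $N(y)-(1-\kappa^2)^2y^3$ therefore vanishes at $y=-1/\kappa$, and equals $(1+\kappa y)Q(y)$ for some $Q$ of degree at most two. For $\kappa<1$, including $\kappa=0$ by continuity,

$$
U=-\frac{\sin\beta}{2}\left[\frac{Q(y)}{y}+(1-\kappa^2)^2\sum_{m=2}^\infty(-\kappa)^{m-2}e^{-im\phi}\right]. \tag{7}
$$

The first term contains only the harmonics $0$ and $\pm1$. Let $g^0$ be the rest of $U$, and let angle brackets denote an average over $\phi$. Summing the geometric series gives

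$$
\langle|g^0|^2\rangle=\tfrac14\sin^2\beta\,(1-\kappa^2)^3 . \tag{8}
$$

For $\kappa>1$ we reflect in the equatorial plane. This replaces $\kappa$ by $1/\kappa$ and $e^{-im\phi}$ by $e^{im\phi}$. For $\kappa=1$, $g^0$ vanishes.

A GW of angular frequency $\omega$ thus appears at the frequencies $m\Omega\pm\omega$. The harmonics with $|m|\geq2$ carry no factor of the field size.

### D. Attitude Dynamics

We model the spacecraft as a rigid body with principal moments $(I,I,I_3)$, spinning about its major axis without active control. The triangle inequality for moments of inertia gives

$$
0<\lambda\equiv(I_3-I)/I\leq1 .
$$

Let $\boldsymbol\alpha$ be the small rotation away from steady spin and $\boldsymbol\tau$ the torque, both in body axes. The perturbation of the angular velocity is $(\dot\alpha_1-\Omega\alpha_2,\ \dot\alpha_2+\Omega\alpha_1,\ \dot\alpha_3)$. Euler's equations then linearize to

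$$
\begin{aligned}
I_3\ddot\alpha_3&=\tau_3,\\
I(\partial_t-i\lambda\Omega)(\partial_t+i\Omega)(\alpha_1+i\alpha_2)&=\tau_1+i\tau_2 .
\end{aligned} \tag{9}
$$

The free motions have frequencies $0$, $\lambda\Omega$ and $-\Omega$. They describe errors in spin phase and rate, nutation, and tilt of the axis. None is faster than the spin.

At a frequency $\nu$ with $|\nu|>\Omega$, both $I_3\nu^2$ and $I|(\nu-\lambda\Omega)(\nu+\Omega)|$ are at least $I|\nu|(|\nu|-\Omega)$. The axial component and the two circular components are orthogonal, so the Fourier amplitudes obey

$$
|\tilde{\boldsymbol\alpha}(\nu)|\leq\frac{|\tilde{\boldsymbol\tau}(\nu)|}{I|\nu|(|\nu|-\Omega)} . \tag{10}
$$

Inertia therefore limits the attitude error at the frequencies where $g^0$ appears.

### E. Sensitivity of a Spinning Survey

We take the record to be long enough for frequency bands to be treated as sharp. A 72-day season at one revolution per minute contains $10^5$ revolutions. Let the spectrum of $H$ lie in $\omega_0<|\omega|<\omega_1$, with $\omega_1<\Omega/2$, and define

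$$
\nu_0=2\Omega-\omega_1 .
$$

The waveform is otherwise arbitrary.

Divide the focal plane into small cells $a$. Cell $a$ collects weight at a rate $w_a(\Omega t)$, a periodic function set by the stars that cross it. Its complex position residual is

$$
d_a(t)=H(t)U_a(\Omega t)+c_a+v_a+q_a+b_a+\eta_a . \tag{11}
$$

The five error terms are as follows. All spectral densities are one-sided, and a bound on a vector process refers to the largest eigenvalue of its spectral matrix.

1. **Catalog errors $c_a$.** Unknown positions, proper motions and parallaxes produce arbitrary terms within $\omega_0$ of every spin harmonic. As in a staring survey, the season length sets $\omega_0$.
2. **Aberration $v_a$.** The velocity error $\delta\mathbf v$ is arbitrary at frequencies below $\Omega-\omega_1$. It displaces stars by the transverse part of $\delta\mathbf v/c$, which has only the harmonics $0,\pm1$ on a scan circle. Thus $v_a$ lies below $\nu_0$. Any faster part is counted in $b_a$.
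3. **Attitude $q_a$.** This is the displacement $-\boldsymbol\alpha\times\mathbf n_a$. The initial conditions are unknown, and the torque is arbitrary below $\nu_0$. Above $\nu_0$ the torque is stationary noise with spectral density at most $S_\tau$.
4. **Instrument errors $b_a$.** Distortion, flexure and clock errors are arbitrary below $\nu_0$, separately in every cell. Above $\nu_0$ they are stationary noise with spectral density at most $S_b$, with any correlation between cells.
5. **Measurement noise $\eta_a$.** Each coordinate has Gaussian noise with covariance $\delta(t-t')/w_a$, independent between coordinates and cells.

The torque noise, instrument noise and measurement noise have zero mean and are mutually independent.

For each cell, fit $U_a$ by a complex combination of $1$ and $e^{\pm i\phi}$, using least squares with weight $w_a(\phi)$. Call the residual $g_a$. Our detection statistic is

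$$
X={\rm Re}\sum_a\int F_a^*\,d_a\,dt,\qquad F_a(t)=H(t)\,w_a(\Omega t)\,g_a(\Omega t). \tag{12}
$$

The normal equations of the fit state that $w_ag_a$ has no harmonics $0,\pm1$. Hence $F_a$ contains only frequencies $m\Omega+\omega$ with $|m|\geq2$ and $\omega_0<|\omega|<\omega_1$. These exceed $\nu_0$ in magnitude and lie farther than $\omega_0$ from every spin harmonic. Every arbitrary term in Eq. (11) therefore drops out of $X$.

The spectrum of $|H|^2$ lies below $\Omega$. When $|H|^2$ is integrated against a function with the spin period, only the mean of that function contributes. The normal equations also give $\langle w_ag_a^*U_a\rangle=\langle w_a|g_a|^2\rangle$. The expectation of $X$ is then

$$
\rho_0^2=\sum_a\rho_a^2,\qquad \rho_a^2=E\,\langle w_a|g_a|^2\rangle . \tag{13}
$$

Measurement noise contributes the variance $\sum_a\int|F_a|^2w_a^{-1}dt=\rho_0^2$.

It remains to bound the fast errors. By Eq. (10) and $|\boldsymbol\alpha\times\mathbf n_a|\leq|\boldsymbol\alpha|$, the spectral density of $q_a+b_a$ above $\nu_0$ is at most

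$$
S=\frac{S_\tau}{I^2\nu_0^2(\nu_0-\Omega)^2}+S_b . \tag{14}
$$

Their contribution from cell $a$ has variance at most

$$
\frac S2\int|F_a|^2dt\leq\frac S2\,\rho_a^2\max_\phi w_a .
$$

Whatever the correlations, the standard deviation of a sum is at most the sum of the standard deviations. The Cauchy–Schwarz inequality then bounds the total variance from these errors by $\epsilon\rho_0^2$, where

$$
\epsilon=\frac S2\sum_a\max_\phi w_a . \tag{15}
$$

The SNR of $X$ consequently satisfies

$$
\rho^2\geq\frac{\rho_0^2}{1+\epsilon}. \tag{16}
$$

This holds for any FoV size and any distribution of stars.

For uniform weights, $g_a$ is the function $g^0$ of Section II C. In a narrow field $\beta=\pi/2$, and $1-\kappa^2=2\cos\iota/(1+\cos\iota)$ in the upper hemisphere. With $w=\sum_aw_a$, Eqs. (8), (13) and (16) give our main result:

$$
\boxed{\ \rho^2\geq\frac{wE}{4}\,\frac{\mathcal R_{\rm spin}}{1+\epsilon},\qquad
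\mathcal R_{\rm spin}=\left(\frac{2|\cos\iota|}{1+|\cos\iota|}\right)^3,\qquad \epsilon=\frac{wS}{2}.\ } \tag{17}
$$

The response is independent of polarization. Its sky average is

$$
\overline{\mathcal R}_{\rm spin}=8\int_0^1\frac{x^3\,dx}{(1+x)^3}=17-24\ln2\simeq0.3645 . \tag{18}
$$

This is a fraction $51/2-36\ln2\simeq0.547$ of the known-attitude value $2/3$. Appendix A extends the average to nonuniform star fields.

No analysis of these data can exceed $\mathcal R_{\rm spin}$ in the narrow-field limit, because the discarded harmonics can be reproduced exactly by the unknown terms. A boresight drift produces the zeroth harmonic of both coordinates. A slow tilt of the spin axis produces any first harmonic across the scan, and a velocity error in the scan plane produces any first harmonic along it. The signals $HU$ and $Hg^0$ are thus indistinguishable. Even with all other errors known, measurement noise limits the SNR of $Hg^0$ to $\rho_0$. Our statistic is therefore optimal to within a factor $\sqrt{1+\epsilon}$.

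## III. Detecting GWs with a Roman-Class Telescope

### A. Sensitivity Threshold

To isolate the effect of the observing strategy, we keep the parameters of Ref. [5]: $l=0.53^\circ$, $N_s=10^8$, $\Delta\theta=1.1$ mas, $\Delta t=15$ min, and a total time $T$ of six 72-day seasons. These give

$$
w=3.9\times10^{21}\ {\rm rad^{-2}\,s^{-1}},\qquad (wT)^{-1/2}=2.6\times10^{-15}.
$$

At equal $w$ and $\epsilon\ll1$, Eqs. (5) and (18) give a gain in root-mean-square SNR over the sky of

$$
\left(\frac{\overline{\mathcal R}_{\rm spin}}{\overline{\mathcal R}_{\rm ms}}\right)^{1/2}
=\frac1l\sqrt{\frac{18(17-24\ln2)}{7}}\simeq105 . \tag{19}
$$

Reference [5] places its fiducial source perpendicular to the line of sight, where $\mathcal R_{\rm ms}=l^2/3$. The corresponding source for the scan lies on the spin axis, where $\mathcal R_{\rm spin}=1$. The gain is then $\sqrt3/l\simeq187$.

Table I compares the strategies. The gains above are measured against its first row, which assumes a perfectly stable focal plane. The spinning survey needs no such assumption at the GW frequency.

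**Table I.** Sky-averaged response, and the constant amplitude $|H|=2(wT\overline{\mathcal R})^{-1/2}$ that gives unit SNR. The two-field entry is derived in Section IV C.

| Strategy | $\overline{\mathcal R}$ | Amplitude at $\rho=1$ |
|---|---|---|
| Staring, mean subtracted [5] | $3.3\times10^{-5}$ | $9.1\times10^{-13}$ |
| Staring, roll and scale also fitted | $1.4\times10^{-5}$ | $1.4\times10^{-12}$ |
| Two fields, velocity and basic angle known | $\leq1/3$ | $\gtrsim9.1\times10^{-15}$ |
| **Spinning, slow errors unknown, $\epsilon\ll1$** | $\mathbf{0.364}$ | $\mathbf{8.7\times10^{-15}}$ |
| Attitude, velocity and distortion all known | $2/3$ | $6.4\times10^{-15}$ |

At $\rho=8$, the first row corresponds to an amplitude of $10^{-11.1}$. This is comparable to the Roman threshold $10^{-11.4}$ of Ref. [8], which uses a different detection criterion. The spinning survey reaches $10^{-13.2}$ at $\rho=8$.

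The scan is blind to sources on the scan circle. Its response falls below $\overline{\mathcal R}_{\rm ms}$ for $|\cos\iota|\lesssim0.016$, which is less than 2% of the sky. Changing the axis between seasons moves this band.

For a one-minute spin period, the condition $\omega_1<\Omega/2$ allows frequencies up to 8.3 mHz, compared with 0.56 mHz in Ref. [5]. This is the cadence gain described in Ref. [11].

### B. Distance Reach

Equation (17) applies to chirping sources. At leading order, with $G=c=1$, a face-on circular binary of chirp mass $\mathcal M_c$ at distance $D_L$ has

$$
|H|=\frac{\mathcal M_c}{D_L}\left(\frac{5\mathcal M_c}{t_c-t}\right)^{1/4},
$$

where $t_c$ is the coalescence time. A season of length $T_s$ that ends a time $t_e$ before coalescence has

$$
E=2\sqrt{5\mathcal M_c}\left(\frac{\mathcal M_c}{D_L}\right)^2\left(\sqrt{t_e+T_s}-\sqrt{t_e}\right). \tag{20}
$$

Consider an equal-mass binary with $\mathcal M_c=10^9M_\odot$, observed for the 72 days before its innermost stable circular orbit. Then $t_e=1.15\times10^6$ s, and the frequency rises from 0.95 to 1.9 μHz. On the spin axis, $\rho_0\simeq1.07\times10^3\,({\rm Mpc}/D_L)$.

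This binary reaches $\rho_0=8$ at about 130 Mpc. For the staring survey in its fiducial geometry, the corresponding distance is 0.7 Mpc.

### C. Source Localization

Let $\phi_p$ be the azimuth of $\mathbf p$. For $\iota<\pi/2$, Eq. (7) shows that the retained signal has the form

$$
C(t)\sum_{k\geq0}\chi^ke^{-i(k+2)\phi},\qquad \chi=-\tan(\iota/2)\,e^{i\phi_p}. \tag{21}
$$

The ratio of successive harmonics gives the direction of the wave, and the sign of the harmonics identifies the hemisphere.

Write $\mathbf e=(1,\chi,\chi^2,\ldots)$, so that $\|\mathbf e\|^2=(1-|\chi|^2)^{-1}$. Take $\epsilon\ll1$ and marginalize over the complex amplitude. The Fisher matrix for the real and imaginary parts of $\chi$ is then the identity multiplied by

$$
\rho_0^2\left[\frac{\|\partial_\chi\mathbf e\|^2}{\|\mathbf e\|^2}-\frac{|\mathbf e^\dagger\partial_\chi\mathbf e|^2}{\|\mathbf e\|^4}\right]
=\rho_0^2\,\partial_\chi\partial_{\chi^*}\ln\|\mathbf e\|^2
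=\frac{\rho_0^2}{(1-|\chi|^2)^2}.
$$

Angles on the sky are $2|d\chi|/(1+|\chi|^2)$. At high SNR the position error per coordinate is therefore

$$
\sigma=\frac{2|\cos\iota|}{\rho_0}. \tag{22}
$$

For example, $\sigma\simeq6^\circ$ at $\iota=60^\circ$ and $\rho_0=10$.

## IV. Discussion

### A. Torque and Structural Stability

The sky-averaged gain stays above 100 if $\epsilon\leq0.09$. Take a one-minute spin period, an illustrative $I=3\times10^4\ {\rm kg\,m^2}$, and $\omega_1\ll\Omega$. Dividing the budget equally between the terms of Eq. (14) gives the sufficient conditions

$$
\begin{aligned}
\sqrt{S_\tau}&\lesssim3\times10^{-9}\ {\rm N\,m\,Hz^{-1/2}},\\
\sqrt{S_b}&\lesssim5\times10^{-12}\ {\rm rad\,Hz^{-1/2}},
\end{aligned} \tag{23}
$$

at 33 mHz and above. If both amplitudes are ten times larger, Eq. (17) still guarantees a gain above 30.

A staring telescope could also be left to drift freely, which is the full-signal scenario mentioned in Ref. [8]. Its attitude error would be $\tilde\tau/(I\omega^2)$, compared with at most about $\tilde\tau/(2I\Omega^2)$ here. At 1 μHz, spinning raises the tolerable torque amplitude by $2\Omega^2/\omega^2\simeq6\times10^8$.

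For scale, sunlight on $50\ {\rm m^2}$ with a 5 cm lever arm exerts about $10^{-5}$ N m. Equation (23) allows fast fractional fluctuations of $3\times10^{-4}\ {\rm Hz^{-1/2}}$ in this torque.

Slow fluctuations are harmless when the torque is a fixed linear function, in body axes, of an inertial vector, since such a torque has only the harmonics $0,\pm1$. Examples are the torques from a center-of-mass offset and from a permanent magnetic dipole. A nonaxisymmetric sunshield can carry slow changes in irradiance to higher harmonics, through both torque and heating. These terms must be included in $S_\tau$ and $S_b$. Revolutions containing impacts or trim maneuvers must be removed.

The structural requirement, about $1\ \mu{\rm as\,Hz^{-1/2}}$, is demanding. A staring forecast makes a comparable demand, since it needs the distortion modes that resemble the signal to stay below $\sqrt{2/w}\simeq5\ \mu{\rm as\,Hz^{-1/2}}$. That stability is needed over GW periods of days to months. The scan needs it only over 30 s and less.

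### B. Photon Budget and Readout

A great circle contains fewer stars per square degree than the bulge, so we check that equal $w$ is a reasonable comparison. The following is an order-of-magnitude estimate.

With a centroid error of 40 mas per photon, the adopted $w$ requires $1.5\times10^8$ detected photons per second. For an effective area of $2.5\ {\rm m^2}$ over 400–900 nm, this is the light of about 740 stars of magnitude 13 per square degree.

Reference [11] adopts $10^7$ stars with $G<13$ over the sky, with counts proportional to $10^{0.35G}$. On average, stars with $11<G<16$ then supply about 900 such equivalents per square degree, before cuts for variability or binarity.

A star crosses the field in 0.09 s, during which one of magnitude 16 yields about 4000 photons. The image moves at $2\times10^5$ pixels per second for $0.11''$ pixels. This calls for fast time-delay integration or photon-counting detectors. A slower spin eases the readout, while the tolerable torque amplitude falls as $\Omega^2$.

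### C. Other Survey Geometries

Consider two narrow fields with weights $w_1+w_2=w$, sharing an attitude that is fitted freely at each epoch. Unless the fields are coincident or antipodal, the only surviving mean observable is their separation. Its weight rate is $w_1w_2/w\leq w/4$.

By Eq. (2), each coordinate of the deflection has mean square $|H|^2/12$ when averaged over source direction and polarization angle. The change in separation is a difference of two such coordinates, so its mean square is at most $|H|^2/3$. Hence $\overline{\mathcal R}\leq1/3$.

For antipodal fields, the surviving observable is the vector sum

$$
d\mathbf n(\mathbf n)+d\mathbf n(-\mathbf n)=h_{nn}\,\frac{\mathbf p-\mathbf n\cos\vartheta}{\sin^2\vartheta}.
$$

Its mean square is $|H|^2/3$, so the same bound holds. This agrees with the loss of one half noted in Ref. [11].

In both cases a velocity error can reproduce the surviving observable. If the velocity is unknown at the GW frequency, two narrow fields retain no mean signal at all. A strain of $10^{-14}$ corresponds to a velocity of only a few μm/s. The full circle gives $\overline{\mathcal R}=0.364>1/3$ without knowledge of the velocity, and it has no basic angle to stabilize.

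## V. Concluding Remarks

A narrow FoV does not force the loss of the mean astrometric deflection. Free rotation moves 55% of the sky-averaged signal power, and all of it for a source on the spin axis, to frequencies where inertia constrains the attitude and slow calibration errors are absent. Equation (17) gives the resulting sensitivity, which is optimal within the model up to the factor $\sqrt{1+\epsilon}$. At equal statistical weight it supplies the hundredfold improvement sought in Ref. [5].

The result applies to a future telescope, since Roman was not built to spin or to read out at these rates. We have derived the stability such a telescope needs, but have not shown that a particular spacecraft achieves it. Like Ref. [5], we have also neglected intrinsic stellar jitter. A mission forecast would require evaluating Eq. (13) on a real star catalog and Eq. (14) with a thermal and structural model.

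## Appendix A: Nonuniform Star Fields

Equation (16) already allows arbitrary weights. Here we bound the sky average of $\rho_0^2$ for a narrow field with $w_a(\phi)>0$.

The difference $g_a-g^0$ contains only the harmonics $0,\pm1$, so $\langle g^{0*}g_a\rangle=\langle|g^0|^2\rangle$. The Cauchy–Schwarz inequality gives

$$
\langle w_a|g_a|^2\rangle\geq\frac{\langle|g^0|^2\rangle^2}{\langle|g^0|^2/w_a\rangle}. \tag{A1}
$$

Rotating the source about the spin axis translates $|g^0|^2$ in $\phi$. The numerator is unchanged, and the average of the denominator over source azimuth is $\langle|g^0|^2\rangle\langle1/w_a\rangle$. By convexity of $1/x$, the azimuthal average of the right side is at least $\langle|g^0|^2\rangle/\langle1/w_a\rangle$. Summing over cells and averaging over $\iota$ yields

$$
\overline{\rho_0^2}\geq\frac E4\,(17-24\ln2)\sum_a\frac1{\langle1/w_a\rangle}. \tag{A2}
$$

The uniform result thus remains a lower bound when each weight is replaced by its harmonic mean around the circle and $\epsilon$ is taken from Eq. (15).
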